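# Polynomial spline spaces of non-uniform bi-degree on T-meshes: Exact dimension formulas and sharp degree thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Splines on T-meshes with a separate bi-degree on each face combine local mesh refinement with local degree elevation. Toshniwal, Mourrain and Hughes bounded the dimension of these spaces, assuming that the bi-degrees are totally ordered and that the regions of high degree have no holes. We drop both assumptions, sharpen their lower bound, and prove an exact combinatorial formula. For $C^r$ splines on an arbitrary T-mesh, the formula holds if the degrees are at least $2r+1$ around the composite edges that carry T-junctions and at least $(4r+1)/3$ elsewhere. Neither threshold can be lowered, and we determine the full range of stability when the two directions have different smoothness. Outside this range the dimension can depend on the geometry even on tensor-product meshes. Computing the optimal combinatorial lower bound in general is as hard as Edmonds' symbolic rank problem.

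**Keywords:** smooth splines, T-meshes, non-uniform degrees, dimension formula, total positivity

## 1. Introduction

A spline space can be enriched locally by inserting mesh lines that end in T-junctions, or by raising the degree on selected faces. To certify that a family of splines is a basis of the enriched space, one needs its dimension. Preferably this dimension is *stable*: it should be determined by the cell structure and the degrees, whatever the coordinates of the mesh lines.

For a uniform bi-degree, Deng, Chen and Feng [3] stated a formula for degrees at least $2r+1$. Schumaker and Wang [13] treated meshes without cycles, and Zhao, Deng and Wu [17] recently proved the formula on all rectangular T-meshes. In lower degrees the dimension can be unstable [11]. Mourrain [12] obtained general bounds with the homological method of Billera [1]; see [9, 10] for recent refinements.

Non-uniform bi-degrees were studied by Toshniwal, Mourrain and Hughes [15], under the two assumptions recalled in the abstract. They bound the dimension below by the Euler characteristic $\chi(\mathcal Q)$ of a chain complex, and above by adding homological terms. They also give a sufficient condition for the bounds to agree [15, Theorems 6.4, 6.5 and 7.2]. The papers [14, 16] give conditions under which such an equality survives a reduction of smoothness. However, the dimension can exceed $\chi(\mathcal Q)$ in arbitrarily high degree [15, Example 8.3].

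Here we allow incomparable bi-degrees and regions of high degree of any shape. Our results are the following.

- Theorem 3.2 gives a lower bound $\Phi$, which exceeds $\chi(\mathcal Q)$ by an explicit non-negative count (Proposition 3.3).
- Theorems 6.2 and 6.3, the main results, give the exact dimension. Degree $2r+1$ is needed only near the T-junctions, and $(4r+1)/3$ suffices elsewhere. In particular, this settles all local degree elevations of $C^1$ biquadratic and $C^2$ bicubic tensor-product splines.
- Theorem 7.2 shows that these degree thresholds are necessary for stability.
- Theorem 7.3 shows that an efficient formula for the optimal lower bound in all degrees would solve Edmonds' problem.

Several ingredients have earlier sources. Taking the least degree along a composite edge is the minimum rule of $hp$ finite elements [2]. Mixed derivatives were used for dimension counts in [4]. The first part of the proof of Lemma 4.3 is an energy argument, as is the proof in [17]. Section 5 uses the notion of positive flags, due to Lusztig and to Fock and Goncharov [7], and a decomposition familiar from quivers of type $A$ [6].

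Section 2 fixes notation, and Section 3 introduces the complex that we study. Section 4 describes its 1-homology, and Section 5 constructs bases that make this description combinatorial. Section 6 contains the dimension formulas, Section 7 their sharpness, and Section 8 examples.

## 2. Planar T-meshes and polynomials

### 2.1. T-meshes

**Definition 2.1 (T-mesh).** A T-mesh is a finite set of closed axis-aligned rectangles $\sigma=I_\sigma\times J_\sigma$, called faces, with disjoint interiors. As in [15], their union $\Omega$ is assumed to be a topological disc. The vertices are the corners of the faces. The edges are the pieces into which the vertices cut the four sides of each face.

**Definition 2.2 (Composite edges).** Two sides *overlap* if their intersection has positive length. A *composite edge* $e$ is the union of a class of the equivalence relation generated by overlap. We write $\sigma\sim e$ if a side of $\sigma$ belongs to this class. We call $e$ *regular* if it is a single edge, and *irregular* otherwise. The union of the irregular composite edges is denoted by $Z$.

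A regular composite edge is either a side lying in $\partial\Omega$ or a common side of two faces. On a tensor-product mesh $Z=\emptyset$.

**Lemma 2.3.**

(a) The sides on $e$, joined when they overlap, form a tree. Its arcs correspond to the interior edges in $e$.

(b) A horizontal and a vertical composite edge have no common point that is relatively interior to both.

*Proof.* No three sides overlap pairwise, and a connected interval graph without triangles is a tree. The overlap of two sides is a single interior edge. This proves (a). A relative interior point of $e$ is relatively interior to one of its sides. If two perpendicular sides shared such a point, the interiors of their faces would meet. This proves (b). ∎

### 2.2. Splines on T-meshes

Let $\mathcal P_k$ be the space of univariate polynomials of degree at most $k$, with $\mathcal P_{-1}=0$. Let $\mathcal P_{k,l}=\mathcal P_k\otimes\mathcal P_l\subset\mathbb R[x,y]$.

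Each maximal straight union of edges is given a non-negative order of smoothness. We write $r_e$ for the order on $e$. At an interior vertex $\gamma$, the orders across the vertical and horizontal edges are $r_\gamma$ and $r'_\gamma$. The largest orders across vertical and horizontal edges are $r$ and $r'$.

**Definition 2.4 (Spline space).** A bi-degree distribution assigns to each face a pair $(m_\sigma,n_\sigma)$ with $m_\sigma\ge r$ and $n_\sigma\ge r'$. The space $\mathcal S$ consists of the functions that lie in $\mathcal P_{m_\sigma,n_\sigma}$ on each face and have the prescribed smoothness across each interior edge.

We put
$$\alpha=r+1,\qquad \beta=r'+1,\qquad a_\sigma=m_\sigma-r,\qquad b_\sigma=n_\sigma-r'.$$
The numbers $m_e,n_e,a_e,b_e$ are the corresponding minima over the faces $\sigma\sim e$. The numbers $a_0,b_0$ are the minima over all faces. Finally, $t_+=\max(t,0)$.

### 2.3. Legendre coefficients

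Let $L_{I,k}$ be the Legendre polynomial of degree $k$ on an interval $I$, with value $1$ at the left end. Let $\phi_{I,k}(p)$ be the coefficient of $L_{I,k}$ in the Legendre expansion of $p$.

**Lemma 2.5.** If $I_1,\dots,I_N$ have disjoint interiors, then the functionals $\phi_{I_i,k}$, $0\le k<d_i$, have rank $\min(n+1,\sum_i d_i)$ on $\mathcal P_n$.

*Proof.* A non-zero polynomial orthogonal to $\mathcal P_{d-1}$ on $I$ has at least $d$ zeros inside $I$. So the functionals form a basis of $\mathcal P_n^*$ if $\sum d_i=n+1$. The other cases follow by adding or removing functionals. ∎

## 3. Topological complexes

### 3.1. Definitions

For a horizontal composite edge $e$, let
$$E_e=\Big(\bigoplus_{\sigma\sim e}\mathcal P_{m_\sigma,r_e}\Big)\Big/\mathcal P_{m_e,r_e},$$
where the denominator is embedded diagonally. For vertical $e$, use $\mathcal P_{r_e,n_\sigma}$ and $\mathcal P_{r_e,n_e}$ instead. Consider
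$$\mathcal K:\qquad \bigoplus_\sigma\mathcal P_{m_\sigma,n_\sigma}\xrightarrow{\ \partial_2\ }\bigoplus_eE_e\xrightarrow{\ \partial_1\ }\bigoplus_{\gamma\ \mathrm{interior}}\mathcal P_{r_\gamma,r'_\gamma}.$$

The map $\partial_2$ sends a polynomial on $\sigma$ to its Taylor polynomials, in the normal variable, on the four sides of $\sigma$. To define $\partial_1$, orient each side counter-clockwise around its face. A polynomial attached to a side is sent to its Taylor polynomial at the head minus its Taylor polynomial at the tail. Boundary vertices are omitted.

The interior edges cancel in the sum of the oriented sides on $e$, so $\partial_1$ is well defined on $E_e$. The contributions cancel around each face, so $\partial_1\partial_2=0$.

**Definition 3.1.** Let $h=\dim H_1(\mathcal K)$, and let $\Phi$ be the Euler characteristic of $\mathcal K$:
$$\Phi=\sum_\sigma(m_\sigma+1)(n_\sigma+1)-\sum_e\dim E_e+\sum_{\gamma\ \mathrm{interior}}(r_\gamma+1)(r'_\gamma+1).$$
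For horizontal $e$ we have $\dim E_e=(r_e+1)\big(\sum_{\sigma\sim e}(m_\sigma+1)-m_e-1\big)$, and symmetrically for vertical $e$.

### 3.2. A lower bound on the dimension

**Theorem 3.2 (Lower bound).** For every bi-degree distribution, $\dim\mathcal S=\Phi+h\ge\Phi$.

*Proof.* By Lemma 2.3(a), a piecewise polynomial is smooth across all interior edges in $e$ exactly when the Taylor polynomials of all faces $\sigma\sim e$ agree. Their common value then lies in the diagonal subspace. Hence $H_2(\mathcal K)=\mathcal S$.

From each interior vertex $\gamma$, some side runs to the left or downwards. The summand of this side maps onto the summand of $\gamma$, modulo that of its other endpoint. Induction on $x_\gamma+y_\gamma$ gives $H_0(\mathcal K)=0$. ∎

For horizontal $e$ and $k\ge0$, call a side on $e$ *low* if its face has $m_\sigma<k$, and *high* otherwise. Let $c_{e,k}$ be the number of connected components of the union of the low sides. For vertical $e$, use $n_\sigma$.

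**Proposition 3.3.** Suppose the bi-degrees are totally ordered, and let $\chi(\mathcal Q)$ be the lower bound of [15, Theorem 6.4]. Then
$$\Phi=\chi(\mathcal Q)+\sum_e(r_e+1)\sum_{k\ge0}(c_{e,k}-1)_+ .$$

*Proof.* The complex $\mathcal Q$ has the same face terms as $\mathcal K$. To an interior edge $\tau\subset e$ it attaches the larger of the two adjacent polynomial spaces, modulo the subspace $\mathfrak I_\tau$ of polynomials vanishing to order $r_e+1$ on $\tau$. For horizontal $\tau$, this quotient has dimension $(r_e+1)(1+\max_{\sigma\supset\tau}m_\sigma)$.

To an interior vertex $\gamma$ it attaches the largest adjacent space modulo $\sum_{\tau\ni\gamma}\mathfrak I_\tau$. Counting monomials centred at $\gamma$ gives the dimension $(r_\gamma+1)(r'_\gamma+1)$, plus an excess at T-junctions. If $\gamma$ lies inside a horizontal side of $\sigma$ and is a corner of $\sigma'$ and $\sigma''$, the excess is $(r_e+1)\big(m_\sigma-\max(m_{\sigma'},m_{\sigma''})\big)_+$.

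Write $m+1=\#\{k:0\le k\le m\}$ and collect the terms of $\Phi-\chi(\mathcal Q)$ that belong to $(e,k)$. Let $\ell$ be the number of low sides and $o$ the number of overlaps between them. Let $t$ be the number of T-junctions at which two low sides meet opposite a high side. By Lemma 2.3(a), the terms sum to $0$ if $\ell=0$, and to $(r_e+1)(\ell-o-t-1)$ otherwise.

The low sides form $\ell-o$ classes under overlap. These classes cover intervals with disjoint interiors, which touch exactly at the $t$ junctions. Hence $\ell-o-t=c_{e,k}$. ∎

### 3.3. Summary of approach

It remains to compute $h$. **From now on, except in Corollary 6.4, the smoothness is $r$ across all vertical edges and $r'$ across all horizontal edges.**

We represent the dual of $H_1(\mathcal K)$ by pairs of piecewise polynomials and show that they vanish near $Z$. What remains is a linear system attached to straight runs of faces. Above the threshold $(4r+1)/3$, only runs of one or two faces contribute. A change of basis then makes every equation an equality between two unknowns, or between an unknown and zero.

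## 4. The 1-homology of $\mathcal K$

For polynomials $u_\sigma$ attached to the faces and a horizontal composite edge $e$, define the jump
$$[u]_e(x,y)=\sum_{\sigma\sim e}\pm\mathbf 1_{I_\sigma}(x)\,u_\sigma(x,y),$$
with the plus sign for faces above $e$. For vertical $e$, use $\mathbf 1_{J_\sigma}(y)$, with the plus sign for faces to the right.

Let $\mathcal H$ be the space of families $u_\sigma\in\mathcal P_{a_\sigma-1,r'}$, $v_\sigma\in\mathcal P_{r,b_\sigma-1}$ that satisfy the following conditions.

- **(H1)** $u_\sigma-v_\sigma$ is orthogonal to $\mathcal P_{a_\sigma-1,b_\sigma-1}$ in $L^2(\sigma)$.
- **(H2)** For horizontal $e$ and every $y$, the function $[u]_e(\cdot,y)$ is orthogonal to $\mathcal P_{a_e-1}$.
- **(H3)** For vertical $e$ and every $x$, the function $[v]_e(x,\cdot)$ is orthogonal to $\mathcal P_{b_e-1}$.

**Proposition 4.1.** We have $h=\dim\mathcal H$ and
$$\Phi=\alpha\beta+\sum_\sigma(a_\sigma b_\sigma-\beta a_\sigma-\alpha b_\sigma)+\beta\sum_{e\ \mathrm{horizontal}}a_e+\alpha\sum_{e\ \mathrm{vertical}}b_e. \tag{4.1}$$
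The sums include the composite edges on $\partial\Omega$.

*Proof.* Let $\mathcal K^0\subset\mathcal K$ be the complex for the constant bi-degree $(r,r')$. By Lemma 2.3(a), it is the cellular chain complex of $(\Omega,\partial\Omega)$ with coefficients in $\mathcal P_{r,r'}$. It therefore has Euler characteristic $\alpha\beta$, and $H_1(\mathcal K^0)=H_0(\mathcal K^0)=0$.

The quotient $\mathcal K/\mathcal K^0$ has no vertex terms, so $H_1(\mathcal K)$ is the cokernel of its only differential. The derivative $\partial_x^\alpha$ identifies its term at a horizontal $e$ with
$$\Big(\bigoplus_{\sigma\sim e}\mathcal P_{a_\sigma-1,r'}\Big)\Big/\mathcal P_{a_e-1,r'}.$$
The derivative $\partial_y^\beta$ does the same for vertical $e$. This gives (4.1).

On $\mathcal P_{r'}$, the expression $\langle q,\tilde q\rangle=\sum_{j=0}^{r'}(-1)^jq^{(j)}\tilde q^{(r'-j)}$ is constant and defines a non-degenerate pairing. Let $T_\eta$ denote the Taylor polynomial of degree $r'$ at $\eta$. Integration by parts gives
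$$\int_{y_0}^{y_1}q\,g^{(\beta)}=\langle q,T_{y_1}g\rangle-\langle q,T_{y_0}g\rangle. \tag{4.2}$$

A functional on the summand of the top or bottom side of $\sigma$ is uniquely of the form
$$t\mapsto\pm\int_{I_\sigma}\langle u_\sigma^\pm,\partial_x^\alpha t\rangle\,dx,\qquad u^\pm_\sigma\in\mathcal P_{a_\sigma-1,r'},$$
with the plus sign for the top side. Represent the functionals on the right and left sides in the same way by $-v_\sigma^\pm$.

Suppose their sum annihilates $\partial_2f$ for every polynomial $f$ on $\sigma$. Taking $f\in\mathcal P_{m_\sigma,r'}$ gives $u_\sigma^+=u_\sigma^-=:u_\sigma$. Symmetrically, $v_\sigma^+=v_\sigma^-=:v_\sigma$. By (4.2), the value on a general $\partial_2 f$ is then $\int_\sigma(u_\sigma-v_\sigma)\,\partial_x^\alpha\partial_y^\beta f$, and its vanishing is (H1). Conditions (H2) and (H3) say that the functionals vanish on the diagonal subspaces. Thus $\mathcal H$ is dual to the cokernel. ∎

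**Configuration 4.2.** Condition (A) holds, together with at least one of (B1), (B1′) and (B2).

- **(A)** Every face that meets $Z$ has $m_\sigma\ge2r+1$ and $n_\sigma\ge2r'+1$.
- **(B1)** Every face has $m_\sigma\ge(3r+1)/2$. Equivalently, $2a_0\ge\alpha$.
- **(B1′)** Every face has $n_\sigma\ge(3r'+1)/2$. Equivalently, $2b_0\ge\beta$.
- **(B2)** Every face has $m_\sigma\ge(4r+1)/3$ and $n_\sigma\ge(4r'+1)/3$. Equivalently, $3a_0\ge\alpha$ and $3b_0\ge\beta$.

**Lemma 4.3.** In Configuration 4.2, every $(u,v)\in\mathcal H$ vanishes on the faces that meet $Z$.

*Proof.* On these faces $a_\sigma\ge\alpha$ and $b_\sigma\ge\beta$, so (H1) gives $u_\sigma=v_\sigma\in\mathcal P_{r,r'}$. Extend $u$ and $v$ by zero outside $\Omega$.

*The jumps vanish.* By (H2) and (H3), there is no jump across a regular composite edge that meets $Z$. The jumps of $u$ across all edges form a 1-cycle with polynomial coefficients. Hence the jumps across the edges in $Z$ form a 1-cycle by themselves. This cycle bounds in the plane, so there is a compactly supported piecewise polynomial $w$ with these jumps and no others.

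Summing the jumps of $w$ upwards, or from left to right, gives almost everywhere
$$w=\sum_e w_e=\sum_{e'}w_{e'},\qquad w_e=\mathbf 1_{\{y>y_e\}}[u]_e,\quad w_{e'}=\mathbf 1_{\{x>x_{e'}\}}[v]_{e'}.$$
Here $e=I_e\times\{y_e\}$ and $e'=\{x_{e'}\}\times J_{e'}$ range over the horizontal and vertical irregular composite edges.

Each product $w_ew_{e'}$ is supported in $I_e\times J_{e'}$. Suppose $x_{e'}$ is not interior to $I_e$. Then, for almost every $y$, the function $w_{e'}(\cdot,y)$ is a single polynomial of degree at most $r$ inside $I_e$. By (H2), $\int w_ew_{e'}=0$. Otherwise $y_e$ is not interior to $J_{e'}$, by Lemma 2.3(b), and (H3) gives the same conclusion. Therefore
$$\int w^2=\sum_{e,e'}\int w_ew_{e'}=0 .$$
So all faces that meet a given irregular composite edge $e$ carry the same polynomial $u^e\in\mathcal P_{r,r'}$. This polynomial is zero if $e$ meets $\partial\Omega$.

*The polynomials $u^e$ vanish.* Suppose $3a_0\ge\alpha$. Call $\sigma$ *balanced* if $u_\sigma(\cdot,y)$ is orthogonal to $\mathcal P_{a_0-1}$ on $I_\sigma$ for all $y$. We prove that every face is balanced, by induction on the height of its bottom side. Let $e$ be the composite edge that contains this side.

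If $e$ is regular, the claim follows from (H2) and the induction hypothesis. If $e$ is irregular and meets $\partial\Omega$, then $u_\sigma=0$.

In the remaining case, take a horizontal segment just below $e$ that extends slightly beyond both ends of $e$. It passes through at least three faces, all of which meet $e$. Their intervals $I_\sigma$ have disjoint interiors, they are balanced by induction, and they all carry $u^e$. Lemma 2.5 gives $u^e=0$. This completes the induction, and it shows that $u^e=0$ for every horizontal irregular $e$.

Under (B2), the symmetric argument treats vertical $e$. Under (B1), a vertical irregular $e$ has balanced faces on both sides, and $2a_0\ge\alpha$ gives $u^e=0$. The case (B1′) is symmetric. ∎

**Definition 4.4 (Runs).** A *vertical run of level $k$* is a maximal sequence of faces with $a_\sigma>k$, each joined to the next by a regular horizontal composite edge. It is *open* if one of its faces meets $Z$, or if its top or bottom side lies in $\partial\Omega$. Otherwise it is *closed*. *Horizontal runs of level $l$* are defined symmetrically, using $b_\sigma>l$. Runs of different levels are regarded as distinct.

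**Proposition 4.5.** Assume Configuration 4.2, or assume $Z=\emptyset$. Then $\mathcal H$ is isomorphic to the solution space of the following system. Each horizontal run carries a polynomial in $\mathcal P_r$, each vertical run carries a polynomial in $\mathcal P_{r'}$, and open runs carry zero. Let $p_{\sigma,l}$ and $q_{\sigma,k}$ denote the polynomials of the horizontal run of level $l$ and the vertical run of level $k$ through $\sigma$. The equations are
$$\phi_{I_\sigma,k}(p_{\sigma,l})=\phi_{J_\sigma,l}(q_{\sigma,k}),\qquad 0\le k<a_\sigma,\quad 0\le l<b_\sigma. \tag{4.3}$$
In every solution, a horizontal run of $N$ faces carries zero if $Na_0\ge\alpha$. A vertical run of $N$ faces carries zero if $Nb_0\ge\beta$.

*Proof.* Write $u_\sigma=\sum_kL_{I_\sigma,k}(x)q_{\sigma,k}(y)$ and $v_\sigma=\sum_lp_{\sigma,l}(x)L_{J_\sigma,l}(y)$. Then (H1) becomes (4.3).

On a regular interior composite edge, (H2) says that $q_{\sigma,k}$ is the same on both faces for $k<a_e$. On a regular boundary edge it says that $u_\sigma=0$. Condition (H3) is symmetric. Together with Lemma 4.3, this gives the conditions on runs. Conversely, these conditions imply (H2) and (H3) on every composite edge.

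Vertical runs of level $k<a_0$ are open. So (4.3) gives $\phi_{I_\sigma,k}(p_{\sigma,l})=0$ for $k<a_0$, and the last claim follows from Lemma 2.5 and symmetry. ∎

## 5. Bases adapted to short runs

A run is *short* if it is closed and has one or two faces. The pair of faces of a short run of length two is a *domino*.

The vertical runs through a face $\sigma$ shrink as the level grows, and a run contained in a closed run is closed. So $\sigma$ lies in at most one vertical domino, and likewise in at most one horizontal domino. Moreover, there are integers $k_0\le k_1\le k_2=\min(a_\sigma,\alpha)$, depending on $\sigma$, such that the vertical run of level $k$ through $\sigma$ is

- not short for $k<k_0$;
- short of length two for $k_0\le k<k_1$;
- short of length one for $k_1\le k<k_2$.

**Definition 5.1 (Windows).** The set of integers in $[k_0,k_1)$ is the *window* of $\sigma$. If it is non-empty, the other face of the vertical domino is the *partner* of $\sigma$. Partners have the same window and the same interval $I_\sigma$. We put $k^*=k_0+k_1-1-k$ for $k$ in the window, and $k^*=k$ otherwise.

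Let $V=\mathcal P_r^*$. An interval $I$ defines a complete flag $F(I)$ in $V$, with $F_j(I)=\operatorname{span}\{\phi_{I,k}:k<j\}$. Two flags $U,W$ are *opposite* if $U_j\cap W_{\alpha-j}=0$ for all $j$. A flag is *$I$-non-negative* if each of its subspaces has non-negative Plücker coordinates, up to a common sign, in the basis $(\phi_{I,k})_{k\le r}$.

Let $U$ be opposite to $F=F(I)$, and fix a window. We denote by $F[U]$ the flag that agrees with $F$ in dimensions $j\le k_0$ and $j\ge k_1$, and that induces the same flag as $U$ on $F_{k_1}/F_{k_0}$. Explicitly,
$$F[U]_{k_0+d}=F_{k_0}\oplus\big(F_{k_1}\cap U_{\alpha-k_1+d}\big),\qquad 0\le d\le k_1-k_0. \tag{5.1}$$

**Lemma 5.2.** Let $I'$ adjoin $I$ on the right, and let $U$ be $I$-non-negative. Then $U$ is opposite to $F(I')$, and $F(I')[U]$ is $I'$-non-negative for every window.

*Proof.* Let $\xi$ be the common endpoint of the intervals. Define the lower triangular matrix $C(t)_{kj}=\binom{k+j}{2j}\binom{2j}{j}t^{-j}$ for $0\le j,k\le r$. The expansion of Legendre polynomials at an endpoint gives
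$$L_{I',k}=\sum_jC(|I'|)_{kj}(\xi-x)^j,\qquad L_{I,k}=\sum_j(-1)^{k+j}C(|I|)_{kj}(\xi-x)^j.$$
Put $\Sigma=\operatorname{diag}((-1)^k)$. The matrix that takes $I$-coordinates on $V$ to $I'$-coordinates is then
$$T=C(|I'|)\,M,\qquad M=\Sigma\,C(|I|)^{-1}\Sigma .$$

The number $\binom{k+j}{2j}$ counts lattice paths with north and east steps from $(-2j,j)$ to $(0,k)$. By the Lindström–Gessel–Viennot lemma [8], the minors of this matrix count families of disjoint paths. Hence all minors of $C(t)$ are non-negative. Those in the last $c$ rows and any $c$ columns are positive, because the paths that go first north and then east are disjoint.

By Jacobi's complementary minor formula, all minors of $M$ are non-negative. Its principal minors are positive, since it is triangular with positive diagonal. By the Cauchy–Binet formula, $T$ has non-negative minors, and its $c\times c$ minors in the last $c$ rows are positive.

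It follows that $U$ is $I'$-non-negative and that the last Plücker coordinate of each $U_c$ is non-zero. The latter means $U_c\cap F_{\alpha-c}(I')=0$.

Finally, the subspace (5.1) can have non-zero Plücker coordinates only on index sets $[0,k_0)\cup S$ with $S\subset[k_0,k_1)$. Up to a common factor, these are the coordinates of $U_{\alpha-k_1+d}$ on $S\cup[k_1,\alpha)$. So they have one sign. ∎

**Proposition 5.3.** There are a basis $\epsilon^D_0,\dots,\epsilon^D_r$ of $V$ for each horizontal domino $D$, and functionals $\kappa_{\sigma,k}\in V$, $0\le k<k_2$, for each face $\sigma$, with the following properties.

(i) For $j\in\{k_0,k_1,k_2\}$, the $\kappa_{\sigma,k}$ with $k<j$ form a basis of $F_j(I_\sigma)$.

(ii) If $\sigma,\sigma'$ are partners and $k$ is in their window, then $\kappa_{\sigma,k}\equiv\kappa_{\sigma',k}$ modulo $F_{k_0}(I_\sigma)$.

(iii) If $\sigma$ is the left face of $D$, then $\kappa_{\sigma,k}=\epsilon^D_{k^*}$. If it is the right face, then $\kappa_{\sigma,k}=\epsilon^D_{r-k}$.

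*Proof.* On the faces of horizontal dominoes we define $\kappa$ by (iii), once the bases have been chosen. Two horizontal dominoes are *linked* if a face of one is the partner of a face of the other. The link is a *step* if it joins a right face to a left face, and a *turn* otherwise.

*Steps.* The steps arrange the dominoes into disjoint chains $D_1,\dots,D_N$, possibly with $N=1$. The left and right faces of $D_i$ lie over intervals $I_{i-1}$ and $I_i$, and these intervals follow one another from left to right. Put $F^i=F(I_i)$ and define
$$U^1=F^0,\quad U^{i+1}=F^i[U^i],\qquad W^N=F^N,\quad W^i=F^i[W^{i+1}].$$
Both recursions use the window of the link between $D_i$ and $D_{i+1}$. By Lemma 5.2 and its mirror image, they are well defined, and $U^i$ and $W^{i+1}$ are opposite to $F^i$.

For $i<N$, let $\bar U$ and $\bar W$ be the flags induced by $U^i$ and $W^{i+1}$ on $K=F^i_{k_1}/F^i_{k_0}$. By construction they are also the flags induced by $U^{i+1}$ and $W^i$.

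Since $U^i$ is opposite to $F^i$, the space $U^i_{\alpha-k_0-d}\cap F^i_{k_1}$ maps isomorphically onto $\bar U_{k_1-k_0-d}$. Hence $U^i$ is opposite to $W^i$ if and only if $\bar U$ is opposite to $\bar W$. By symmetry, this is also equivalent to $U^{i+1}$ being opposite to $W^{i+1}$. The flags $U^N$ and $W^N=F^N$ are opposite, so all these pairs are opposite.

Let $\epsilon^{D_i}_s$ span the line $U^i_{s+1}\cap W^i_{\alpha-s}$. The first $j$ of these vectors span $U^i_j$, and the last $j$ span $W^i_j$. This gives (i).

For $k$ in the window, both $\epsilon^{D_i}_{r-k}$ and $\epsilon^{D_{i+1}}_{k^*}$ map to non-zero vectors of the line
$$\bar U_{k_1-k}\cap\bar W_{k+1-k_0}\subset K.$$
Rescaling the vectors successively from left to right gives (ii) for all steps.

*Turns.* Suppose $D$ and $D'$ are linked through their right faces; the other case is symmetric. Their left faces $\sigma$ and $\sigma'$ have overlapping horizontal sides and do not meet $Z$. So these faces share a regular composite edge, and $D$ and $D'$ lie over the same two intervals.

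If $\sigma$ and $\sigma'$ are partners, then $D$ and $D'$ are linked only to each other. We give them the same basis, and (i) and (ii) hold.

Now suppose they are not partners. If $\sigma$ has a partner, then its run of level $k_0(\sigma)$ does not contain $\sigma'$, and therefore
$$a_{\sigma'}\le k_0(\sigma)<a_\sigma. \tag{5.2}$$
So at most one of the two faces has a partner, and we may assume that $\sigma'$ has none. Then $D'$ has no other link, and we replace its basis by that of $D$.

Properties (i) and (ii) hold on the right faces. If $\sigma$ has no partner, the first $j$ basis vectors span $F_j(I_\sigma)$ for all $j$. Otherwise they do so for all $j\le k_0(\sigma)$, which suffices by (5.2). In both cases (i) holds on $\sigma'$.

*Remaining faces.* Let $\sigma$ lie in no horizontal domino. If it has a partner that lies in one, copy the partner's $\kappa_k$ for $k<k_1$. In all other cases put $\kappa_{\sigma,k}=\phi_{I_\sigma,k}$. ∎

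Exchanging $x$ and $y$ gives windows of levels $l$, an involution $l\mapsto l^*$, bases for the vertical dominoes, and functionals $\lambda_{\sigma,l}\in\mathcal P_{r'}^*$. Lower faces take the role of left faces.

## 6. The dimension of $\mathcal S$

**Definition 6.1 (Run graph).** The graph $\Gamma$ has the following nodes:

- one node called the *ground*;
- nodes $(\rho,s)$, $0\le s\le r$, for each short horizontal run $\rho$;
- nodes $(\rho,s)$, $0\le s\le r'$, for each short vertical run $\rho$.

It has one arc for each triple $(\sigma,k,l)$ with $0\le k<a_\sigma$ and $0\le l<b_\sigma$. Let $\rho$ be the horizontal run of level $l$ through $\sigma$. The first end of the arc is the ground if $\rho$ is not short or $k>r$. Otherwise it is
$$\begin{cases}(\rho,k)&\text{if }\sigma\text{ is the only face of }\rho,\\ (\rho,k^*)&\text{if }\sigma\text{ is the left face of }\rho,\\ (\rho,r-k)&\text{if }\sigma\text{ is the right face of }\rho.\end{cases}$$
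The second end is defined symmetrically from the vertical run of level $k$ through $\sigma$, with the indices $l$, $l^*$ and $r'-l$. Let $c(\Gamma)$ be the number of connected components that do not contain the ground.

The graph depends only on the cell structure, the degrees and $(r,r')$.

**Theorem 6.2 (Dimension formula).** If (A) and (B2) hold, then
$$\dim\mathcal S=\Phi+c(\Gamma),$$
where $\Phi$ is given by (4.1).

*Proof.* By Proposition 4.5, only short runs can carry non-zero polynomials.

For $\alpha\le k<a_\sigma$, put $\kappa_{\sigma,k}=\phi_{I_\sigma,k}$, which is zero on $\mathcal P_r$. Write $\kappa_{\sigma,k}=\sum_{k'}X^\sigma_{kk'}\phi_{I_\sigma,k'}$, with $X^\sigma$ equal to the identity on the indices $k\ge\alpha$. Define $Y^\sigma$ from the $\lambda_{\sigma,l}$ in the same way, and set
$$\tilde q_{\sigma,k}=\sum_{k'}X^\sigma_{kk'}q_{\sigma,k'},\qquad \tilde p_{\sigma,l}=\sum_{l'}Y^\sigma_{ll'}p_{\sigma,l'}.$$

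By Proposition 5.3(i), $X^\sigma$ is invertible and block lower triangular, with blocks cut at $k_0,k_1,k_2$. By (ii), partners have the same diagonal block on their window. For $k<k_2$, the conditions on vertical runs say that $q_{\sigma,k}=0$ for $k<k_0$, and that partners agree on their window. These conditions therefore hold for $q$ if and only if they hold for $\tilde q$. The same is true for $p$ and $\tilde p$.

Applying $X^\sigma\otimes Y^\sigma$ to (4.3) gives the equivalent system
$$\kappa_{\sigma,k}(\tilde p_{\sigma,l})=\lambda_{\sigma,l}(\tilde q_{\sigma,k}).$$
On a short horizontal run of length two, use the basis $\epsilon^D$ as coordinates for $\tilde p$. On one of length one, use any basis of $V$ that extends $(\kappa_{\sigma,k})_{k<k_2}$. Do the same for the vertical runs.

The unknowns are now indexed by the nodes of $\Gamma$, with the value zero at the ground. By (iii), equation $(\sigma,k,l)$ says that the two ends of the arc $(\sigma,k,l)$ have equal values. Hence $h=c(\Gamma)$, and Theorem 3.2 completes the proof. ∎

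The next result needs no further lower bound on $n_\sigma$ away from $Z$. Let $s_\sigma$ be the number of levels at which $\sigma$ alone forms a closed horizontal run. Put $b_{\sigma,k}=b_\sigma-s_\sigma$ for $k\le r$, and $b_{\sigma,k}=b_\sigma$ for $k>r$.

**Theorem 6.3 (One-directional formula).** If (A) and (B1) hold, then
$$\dim\mathcal S=\Phi+\sum_\sigma s_\sigma(\alpha-a_\sigma)_++\sum_\rho\Big(\beta-\sum_{\sigma\in\rho}b_{\sigma,k(\rho)}\Big)_+ .$$
Here $\rho$ ranges over the closed vertical runs, and $k(\rho)$ is the level of $\rho$. The symmetric formula holds under (A) and (B1′).

*Proof.* By Proposition 4.5, a horizontal run carries zero unless it is closed and has one face. On $\sigma$, such runs occupy the $s_\sigma$ highest levels. For each of them, the equations (4.3) with $k\le r$ prescribe $\min(a_\sigma,\alpha)$ coefficients of its polynomial and leave $(\alpha-a_\sigma)_+$ free.

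The remaining equations are $\phi_{J_\sigma,l}(q_{\sigma,k})=0$ for $l<b_{\sigma,k}$. Each involves a single vertical run, and Lemma 2.5 counts their solutions. ∎

**Corollary 6.4.** Let the smoothness vary as in Section 2.2, with largest orders $r$ and $r'$. If $m_\sigma\ge2r+1$ and $n_\sigma\ge2r'+1$ on all faces, then $\dim\mathcal S=\Phi$.

*Proof.* For constant smoothness, both sums in Theorem 6.3 vanish. We reduce the general case to this one, following the pattern of [14, 16].

Taylor truncation maps the complex for the constant orders $(r,r')$ onto $\mathcal K$. Let $\mathcal N$ be the kernel. By the long exact sequence, it suffices to prove $H_0(\mathcal N)=0$.

At $\gamma$, the space $\mathcal N_0$ is spanned by the monomials $(x-x_\gamma)^i(y-y_\gamma)^j\in\mathcal P_{r,r'}$ with $i>r_\gamma$ or $j>r'_\gamma$. Suppose $j>r'_\gamma$, and choose a horizontal side with an endpoint at $\gamma$. Let $\pi\in\mathcal P_{2r+1}$ have the $r$-jet $(x-x_\gamma)^i$ there, and zero $r$-jet at the other endpoint. On this side, $\pi(x)(y-y_\gamma)^j$ lies in $\mathcal N_1$ and maps to the given monomial up to sign. The case $i>r_\gamma$ is symmetric. ∎

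For uniform degree and smoothness, this corollary is the theorem of [17]. For totally ordered bi-degrees in this range, it shows that the homological contribution $\dim\mathcal S-\chi(\mathcal Q)$ of [15] equals the sum in Proposition 3.3.

## 7. Configurations with stable dimension

### 7.1. Sharpness of the thresholds

Consider consecutive intervals $J_j$ and integers $d_j\ge1$. Suppose the $d_j$ sum to $r'$ over a range of consecutive indices. By Lemma 2.5 there is, up to a scalar, one non-zero $w\in\mathcal P_{r'}$ with $\phi_{J_j,l}(w)=0$ for all $l<d_j$ and all $j$ in the range. The numbers $w[j]=\phi_{J_j,d_j}(w)$ are non-zero for these $j$.

**Lemma 7.1.** Let $w$ and $w'$ belong to the ranges $0,\dots,N$ and $1,\dots,N+1$, where $N\ge2$, and give both unit norm. Let $J_0$ and $J_1$ have length $\varepsilon\to0$, with the other intervals fixed. Then $w[1]/w'[1]\to0$. For $j\ge2$ in the respective ranges, $|w[j]|$ and $|w'[j]|$ stay bounded away from $0$ and $\infty$.

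*Proof.* Let $\xi$ be the left end of $J_2$. The polynomial $w$ has $d_0+d_1$ zeros in $J_0\cup J_1$, so $w[1]=O(\varepsilon^{d_0+d_1})$.

Every limit of $w$ or $w'$ is non-zero. It vanishes at $\xi$ to order $d_0+d_1$ or $d_1$, respectively, and has $d_j$ zeros inside each remaining interval of its range. This accounts for $r'$ zeros, so there are no others. In particular, the limits of $w[j]$ and $w'[j]$ for $j\ge2$ are non-zero. Also, every limit of $w'$ has a non-zero derivative of order $d_1$ at $\xi$. By Rodrigues' formula, $|w'[1]|$ is of exact order $\varepsilon^{d_1}$. ∎

**Theorem 7.2 (The range of stability).** Let $(m_1,n_1)\ge(m_0,n_0)\ge(r+1,r'+1)$ entrywise. Consider all T-meshes and all distributions whose bi-degrees are at least $(m_0,n_0)$ on every face and at least $(m_1,n_1)$ on the faces that meet $Z$. The dimension is stable for all of them if and only if both of the following hold:

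(a) $m_1\ge2r+1$ and $n_1\ge2r'+1$;

(b) $2m_0\ge3r+1$, or $2n_0\ge3r'+1$, or both $3m_0\ge4r+1$ and $3n_0\ge4r'+1$.

*Proof.* Sufficiency follows from Theorems 6.2 and 6.3.

*Necessity of (a).* Suppose $n_1\le2r'$, so that $r'\ge1$. Take the face $[0,3]\times[-1,0]$ with three unit squares above it. Split the left square at height $\eta_1$ and the right square at height $\eta_2$. Choose $M\ge\max(m_1,2r+1)$. Give the two upper corner faces the bi-degree $(M,2r')$, and give the other four $(M+1,2r')$.

Send a spline to its coefficients $c_\sigma(y)$ of $x^{M+1}$. The kernel is a space of uniform bi-degree on a mesh whose maximal segments all meet the boundary. Such a space has stable dimension [12, Section 3].

The image consists of all families $c_\sigma\in\mathcal P_{2r'}$ that vanish on the two corner faces and are $C^{r'}$ across horizontal edges. Indeed, such a family lifts to $c_\sigma(y)\omega(x)$, where $\omega$ is monic of degree $M+1$ and vanishes to order $r+1$ at $x=1$ and $x=2$.

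Let $H(\eta)$ be the space of $r'$-jets at $0$ of the polynomials in $(y-\eta)^{\beta}\mathcal P_{r'-1}$. It is a hyperplane in the space of all $r'$-jets. The image has dimension $2r'+\dim\big(H(\eta_1)\cap H(\eta_2)\big)$. The jets in $H(\eta)$ that are divisible by $y^{r'-1}$ are the multiples of $y^{r'-1}(1-\beta y/\eta)$. So the two hyperplanes coincide exactly when $\eta_1=\eta_2$, and the dimension is unstable. The case $m_1\le 2r$ is symmetric.

*Necessity of (b).* Put $a=m_0-r$ and $b=n_0-r'$. If (b) fails, then by symmetry we may assume $2a\le r$ and $3b\le r'$.

Take a tensor-product mesh with columns $-3,\dots,3$ and rows $-1,\dots,9$. Start with $a_\sigma$ alternating between $a$ and $r-a$ from column to column. In row $j$ put $b_\sigma=d_j$, where $(d_j)$ repeats the values $b,b,r'-2b$ with period three.

Raise $a_\sigma$ by one on eight vertical strings of three faces. Listed as (column, middle row), they are
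$$(0,1),\ (-1,1),\ (-2,3),\ (-1,5),\ (0,7),\ (1,6),\ (2,4),\ (1,2).$$
Join each string to the next, cyclically, by raising $b_\sigma$ by one on their two faces in the rows $0,2,4,6,7,5,3,1$, respectively.

The closed runs are exactly these eight strings and eight dominoes. By (4.3) and Lemma 2.5, the open runs confine the polynomial of each closed run to a line. Let $w_c$ span the line of a string with middle row $c$.

The remaining sixteen equations form one cycle, and all their coefficients are non-zero. The cycle crosses each vertical mesh line equally often in both directions, so the factors from the dominoes cancel. Thus $h=1$ if $\Theta=1$, and $h=0$ otherwise, where
$$\Theta=\frac{w_1[2]}{w_1[1]}\,\frac{w_3[4]}{w_3[2]}\,\frac{w_5[6]}{w_5[4]}\,\frac{w_7[7]}{w_7[6]}\,\frac{w_6[5]}{w_6[7]}\,\frac{w_4[3]}{w_4[5]}\,\frac{w_2[1]}{w_2[3]}.$$

On a uniform mesh we may take $w_{c+3}[j+3]=w_c[j]$, which gives $\Theta=1$. When rows $0$ and $1$ shrink, only $w_1$ and $w_2$ change, and $|\Theta|\to\infty$ by Lemma 7.1. So the dimension is unstable. ∎

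### 7.2. The optimal lower bound outside the stable range

The best possible combinatorial lower bound is the minimum of $\dim\mathcal S$ over all coordinates of the mesh lines. We relate this minimum to Edmonds' problem [5], which asks for the rank of a matrix with symbolic entries. No deterministic polynomial-time algorithm for that problem is known.

**Theorem 7.3.** Let $A(t)$ be a matrix with entries in $\{0,\pm1,t_1,\dots,t_N\}$. One can construct in polynomial time a tensor-product mesh and a distribution with $m_\sigma,n_\sigma\in\{5,6\}$ such that, for $r=r'=4$,
$$\min\dim\mathcal S=\Phi+\dim_{\mathbb R(t)}\ker A(t).$$

*Proof.* Start from the bi-degree $(5,5)$. Choose horizontal and vertical strings of faces away from the boundary, with collinear strings separated by at least one face. Put $n_\sigma=6$ on the horizontal strings and $m_\sigma=6$ on the vertical ones. The strings are then the closed runs.

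By Proposition 4.5, each string carries a quartic with mean zero on each of its intervals. Where two strings meet, their Legendre coefficients of index one agree. By Lemma 2.5, strings of length five, four and three have zero, one and two parameters, respectively. For length four, all coefficients of index one are non-zero unless the quartic vanishes. For length three, any two of them determine the quartic.

*Wires.* Call a string *standard* if it occupies the indices $3i,\dots,3i+3$ in its direction. Consecutive standard ranges share exactly one index. We may therefore scale their quartics so that the coefficient $\omega(i)$ in column $i$ is independent of the range. Define $\omega'(j)$ for rows in the same way.

Write the coefficient at a meeting face $(i,j)$ as $\zeta\,\omega(i)\omega'(j)$, and call $\zeta$ the *signal*. The signal is constant along standard strings. A path in the lattice $3\mathbb Z^2$ that turns at every lattice point is thus a *wire* carrying one signal.

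*Gadgets.* Write $V_i[j,j']$ for the string in column $i$ from row $j$ to row $j'$, and $H_j[i,i']$ for a string in row $j$. We use the following gadgets, translated by vectors in $3\mathbb Z^2$.

| Gadget | Strings | Wires from the left at | Wire from the right at |
|---|---|---|---|
| zero | $V_0[-2,2]$ | $(0,0)$ | none |
| branch | $V_0[0,3],\ H_1[0,3],\ V_3[0,3]$ | $(0,0),(0,3)$ | $(3,0)$ |
| multiplier | $V_0[0,3],\ H_1[0,3],\ V_3[1,4]$ | $(0,0)$ | $(3,3)$ |
| adder | $V_0[-2,1],\ H_1[0,3],\ V_3[1,3],\ H_2[3,6],\ V_6[0,3]$ | $(0,0),(3,3)$ | $(6,0)$ |

The first gadget forces its signal to vanish, and the second forces its signals to agree. The third multiplies the signal by
$$\frac{w[1]\,w'[3]}{w'[1]\,w[3]},$$
where $w$ and $w'$ belong to the rows $0,\dots,3$ and $1,\dots,4$. This factor depends only on the heights of these five rows, and it is non-constant by Lemma 7.1. The fourth gadget imposes a relation $c_1\zeta_1+c_2\zeta_2+c_3\zeta_3=0$, where the $c_i$ are non-zero and depend only on the row heights. In each gadget the signals determine all the quartics.

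*The network.* Place all adders in the same rows, so that they share the $c_i$. An adder with one signal forced to zero multiplies by $-c_i/c_j$. Attaching two of these to a third adder gives the relation $\zeta_3=\zeta_1+\zeta_2$.

Two signals $\zeta,\zeta'$ can now cross by the classical planar device: form $s=\zeta+\zeta'$, and then form $s-\zeta$ and $s-\zeta'$. Hence the system $A(t)\zeta=0$ is represented by a planar network of polynomial size. Place all multipliers for $t_k$ in one band of rows, with disjoint bands for different $k$.

To achieve this placement, take an orthogonal grid drawing of the network with its nodes in distinct columns. Cut it into vertical slabs with one node each. Shift each slab until its node lies in the required band, and reconnect consecutive slabs by parallel paths. After magnification by a constant, replace the nodes by gadgets and the paths by wires. A wire that begins and ends horizontally joins lattice points of opposite parity. Where necessary, the parity is corrected by a branch with one unused terminal.

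We obtain $h=\dim\ker A(t)$, where $t_k$ now denotes the factor of the $k$-th band. These factors vary independently over non-degenerate intervals, so they attain the generic rank of $A$. ∎

## 8. Examples

**Example 8.1.** Consider the $C^2$ space of [15, Example 8.3]. The bounds of that paper give $143\le\dim\mathcal S\le146$, and the value $146$ was found there by computer algebra.

The mesh has ten faces of bi-degree $(5,5)$, two faces of bi-degree $(6,6)$, and 27 composite edges, each of least degree five. Corollary 6.4 and (4.1) give
$$\dim\mathcal S=9-10\cdot9-2\cdot8+27\cdot9=146.$$
The excess $3$ over $\chi(\mathcal Q)$ is the single non-zero term in Proposition 3.3.

**Example 8.2.** Take $C^2$ bicubic splines on a tensor-product mesh. Raise the bi-degree to $(4,4)$ on an arbitrary set $E$ of faces that do not meet $\partial\Omega$. Let $R$ be the number of maximal horizontal and vertical strings in $E$, and let $R_1$ be the number of those of length one. Let $C$ be the number of edge-connected components of $E$ in which all strings have length at most two.

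By (4.1), $\Phi$ increases by $3|E|-3R$. In $\Gamma$, each string $\rho$ of length one has the isolated node $(\rho,2)$. The nodes $(\rho,1)$ form $C$ further components without the ground, and all other nodes are joined to the ground. By Theorem 6.2, the dimension increases by exactly
$$3|E|-3R+R_1+C .$$
This number is $0$ for a $1\times3$ block, and $1$ for a $1\times4$ or a $2\times2$ block.

**Example 8.3.** Instability below the second threshold already occurs under all the standing assumptions of [15]. Take $C^3$ biquartic splines on a tensor-product mesh with columns and rows $-1,\dots,4$. Raise the bi-degree to $(5,5)$ on the simply connected set of faces
$$(1,0),\ (0,1),\ (1,1),\ (2,1),\ (1,2),\ (2,2),\ (3,2),\ (2,3).$$

Here $\Phi=92$. Each of the four closed runs of length one contributes two free parameters to $\mathcal H$. Each of the four closed runs of length three has one parameter, and these parameters are coupled on the central $2\times2$ block.

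Let $w_1$ and $w_2$ be the cubics with mean zero on the columns $0,1,2$ and $1,2,3$, respectively. Put $\theta_x=w_1[1]w_2[2]/(w_1[2]w_2[1])$, and define $\theta_y$ from the rows in the same way. The four coupling equations have a non-zero solution exactly when $\theta_x=\theta_y$. So the dimension is $101$ on a uniform mesh. By Lemma 7.1 it is $100$ for generic mesh lines.

## 9. Conclusions

We have determined which lower bounds on the degrees, near the T-junctions and away from them, guarantee a stable dimension for splines of non-uniform bi-degree. Throughout that range the dimension is given by an explicit count, with no condition on the ordering of the bi-degrees or on the shape of the regions of high degree. The second threshold is an effect of non-uniform degrees, since tensor-product spaces of uniform degree are always stable.

Outside this range the lower bound $\Phi$ still holds, and particular configurations can still be stable, as in [15, Examples 8.1 and 8.2]. We have not improved the upper bound of [15] there. Theorem 7.3 shows that an efficient general formula for the optimal lower bound would settle Edmonds' problem. Our formulas below degree $2r+1$ assume one order of smoothness in each direction, and their extension to varying orders and to domains with holes remains open.
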